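\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{MainThm*}{Main Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\FJ}{\operatorname{FJ}}
\newcommand{\GLt}{\widetilde{\operatorname{GL}}}
\newcommand{\Spt}{\widetilde{\operatorname{Sp}}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
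\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\ab}{|\cdot|}

\title[Fourier coefficients of theta representations]{Fourier coefficients of theta representations of $\Spt(2r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Theta$ be the theta representation of the $N$-fold metaplectic cover of $\Sp_{2r}$ over a number field, where $N\geq 3$ is not divisible by $4$. For every $r$ we determine the largest nilpotent orbit that supports a non-zero Fourier coefficient of $\Theta$. For odd $N$ this proves the Orbit Conjecture of Friedberg and Ginzburg. In particular $\Theta$ is globally generic exactly when $2r\leq N-1$ ($N$ odd) or $2r\leq N/2+1$ ($N$ even). We also show that, in the generic range, the theta representation of an odd cover is exactly the Fourier--Jacobi descent of a theta representation of the cover of twice the degree.
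\end{abstract}

\maketitle

\section{\bf Introduction}

Let $F$ be a number field containing the $n$-th roots of unity, and $\A$ its ring of adeles. On an $n$-fold metaplectic cover of a split group over $\A$, the role of the trivial representation is played by the theta representation, the deepest residue of the Borel Eisenstein series. To use it as a kernel one must know which of its Fourier coefficients survive. For instance, the symmetric square integrals of Bump and Ginzburg (\cite{BG}) and of Takeda (\cite{T1}) unfold because the theta representation of the double cover of $\GL_r$ is small. Those integrals are the motivation for the global metaplectic tensor product of \cite{T2}.

For $\GL_r$ the answer is known in every degree. Kazhdan and Patterson (\cite{KP}) showed that the theta representation is globally generic exactly when $r\leq n$. Cai (\cite{Cai}), who described its constant terms by metaplectic tensor products, found its largest orbit for all $r$. Two features of $\GL_r$ are behind these results: the Fourier expansion along the mirabolic subgroup, and the fact that every nilpotent orbit is regular in a Levi subgroup.

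The group $\Sp_{2r}$ has neither feature. Local information still shows that coefficients vanish, but it no longer shows that they do not. Nor is there an Euler product to fall back on. A Whittaker coefficient of a theta function is the residue of a multiple Dirichlet series formed with Gauss sums, and the question is whether that series really has a pole.

Let $n=2k+1\geq 3$ be odd. Let $\Theta_r$ and $\Theta'_r$ be the theta representations of the $n$-fold and of the $2n$-fold cover of $\Sp_{2r}(\A)$. Write $r=an+i$ with $0\leq i<n$, and put
\[
\lambda(r)=\begin{cases}(n^{2a},\,2i)&\text{if $i\leq k$};\\
(n^{2a},\,n-1,\,2i-n+1)&\text{if $i>k$}.\end{cases}
\]
This is the largest symplectic partition of $2r$ with all parts at most $n$. For a space $\cA$ of automorphic functions, let $\cO(\cA)$ be the set of maximal partitions that support a non-zero Fourier coefficient of $\cA$. We prove

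\begin{MainThm*}
Let $n=2k+1\geq 3$ and let $F$ be any number field containing $\mu_n$. For every $r\geq 1$,
\[
\cO(\Theta_r)=\{\lambda(r)\},\qquad
\cO(\Theta'_r)=\begin{cases}\{(2r)\}&\text{if $r\leq k+1$};\\
\{(n+1,\lambda(r-k-1))\}&\text{if $r>k+1$}.\end{cases}
\]
In particular $\Theta_r$ is globally generic if and only if $2r\leq n-1$, and $\Theta'_r$ is globally generic if and only if $2r\leq n+1$.
\end{MainThm*}

The first equality is the Orbit Conjecture of Friedberg and Ginzburg (\cite{FG1, FG3}), who use $\Theta_r$ as the kernel of a theta correspondence for higher covers. In \cite{FG3} they proved that $\lambda(r)$ is an upper bound, and that it is attained when $r$ lies in a few residue classes modulo $n$, which settles $n=3$ and $n=5$. What is new here is the non-vanishing in general. The corresponding local problem has been studied for tame covers of general groups in \cite{Gao1, GT, KOW, GW}; for $\GL_r$ see also \cite{GWZ, SLi}. By \cite{Gao1}, $\Theta_k$ has a unique Whittaker model at almost all places. The theorem thus provides, for every odd $n$, a theta function with non-zero Whittaker coefficients that are Eulerian outside a finite set of places. For $n=3$ it is the cubic theta function.

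The heart of the matter is the genericity of $\Theta_k$, the last generic member of its family. We obtain it by treating the two covers together.

\quad\\
\noindent{\bf Theorem \ref{T:descent}.} {\it For $0\leq j\leq k$, the Fourier--Jacobi descent of $\Theta'_{k+1+j}$ along the orbit $(n+1,1^{2j})$ is equal to $\Theta_j$, and it is generic.}
\quad\\

The genericity of the theta representation of $\GLt_n$ implies that the descent is generic for $j=k$. The difficulty is that a descent can contain cusp forms, or forms built from them, and these might carry all the Whittaker coefficients. We exclude them as follows.

\quad\\
\noindent{\bf Theorem \ref{T:no_cusp}.} {\it Let $1\leq j\leq k$. The $n$-fold cover of $\Sp_{2j}(\A)$ has no genuine cuspidal representation whose Jacquet module along the Borel subgroup is, at every finite place, a possibly zero multiple of that of $\Theta_j$.}
\quad\\

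The hypothesis has to be checked at the places dividing $2n$, where the tame results are not available. There we argue as follows. The first non-generic member of a local family has a descent to $\SL_2$ with only one exponent, and that exponent must be a point of reducibility (Theorem \ref{T:local}). A global form of the same observation produces the orbits with two different even parts.

The descent method is that of Ginzburg, Rallis and Soudry (\cite{GRS}), and it was first applied to these theta representations in \cite{FG1, FG2}. The statements of Section \ref{S:FJ} go back to \cite{GRS, GRS03, JLS}. We include proofs because we need them for higher covers and with exact exponents. Covers of degree divisible by $4$ are not treated.

\quad

\begin{center}{\bf Notations}\end{center}

Throughout, $n=2k+1\geq 3$ and $\mu_n\subseteq F$. So $F$ is totally complex and contains $\mu_{2n}$. We let $R$ be a completion $F_v$ or $\A$, and fix a non-trivial character $\psi$ of $F\backslash\A$. For $c\in R^\times$, $\chi_c$ is the associated quadratic character. For a unipotent group $U$ we put $[U]=U(F)\backslash U(\A)$.

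We write $G_r=\Sp_{2r}=\Sp(V)$, with $G_0$ trivial. Its Lie algebra $\g$ is identified with $\Sym^2V$, and with $\g^\ast$ by the trace form. We let $B$ be the Borel subgroup, $T=\GL_1^r$ its torus, and $P_p$ the standard parabolic subgroup with Levi part $\GL_p\times G_{r-p}$, so that $P_0=G_r$. Induction, Jacquet modules $\pi_P$ and constant terms $\varphi_P$ are normalized. A real number $e$ used as a character means $\ab^e$. For meromorphic functions of $x$, the symbol $\doteq$ means equality up to an entire factor without zeros. For functions of a character $\chi$ it has this meaning along each family $\chi\ab^x$.

By an \emph{automorphic space} we mean a space of genuine smooth functions of uniform moderate growth, left invariant under the rational points and stable under right translation. We require that its vectors of any fixed finite level form a smooth Fr\'echet representation of moderate growth on which evaluation is continuous. Finiteness under the center of the enveloping algebra is not required.

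\section{\bf The metaplectic cover $\Spt_{2r}$ of $\Sp_{2r}$}

This section collects the known facts that we use.

\subsection{\bf The Levi subgroups}

Let $\Gt_r$ be Matsumoto's $2n$-fold cover of $G_r(R)$. It is the fiber product of the $n$-fold and the two-fold cover. Fix an injective character $\epsilon$ of $\mu_n$. A representation or a function is of \emph{type $n$} (resp. \emph{type $2n$}) if $\mu_n$ acts by $\epsilon$ and $\mu_2$ acts trivially (resp. non-trivially). All our representations are of one of these types. Unipotent subgroups and $G_r(F)$ lift canonically, and the cover splits at the complex places.

The preimages of $\GL_p$ and $G_{r-p}$ commute, and the latter is $\Gt_{r-p}$. Up to an automorphism of $\mu_n$, the $n$-fold cover of $\GL_p$ is the Kazhdan--Patterson cover whose twisting parameter $c_0$ satisfies $1+2c_0\equiv 0 \pmod n$. The blocks of its Levi subgroups commute as well. So the metaplectic tensor product of \cite{Mezo, T2} reduces here to the ordinary one, and we write $\otimes$ for it.

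Let $\gamma_c$ be the genuine character of the double cover of $\GL_p$ that occurs in the Weil representation $\omega_c$ of \S\ref{SS:FJ}. One has $\gamma_c=(\chi_c\circ\det)\gamma_1$ and $\overline{\gamma}_c=\gamma_{-c}$. For $a\in R^\times$, let $z(a)\in\GLt_1$ be the $n$-th power of a lift of $a$. These elements and $\mu_{2n}$ generate the center of $\GLt_1$. A representation of $\GLt_1$ of type $n$ (resp. $2n$) has \emph{parameter} $\chi$ if $z(a)$ acts by $\chi(a)$ (resp. by $\gamma_1(z(a))\chi(a)$). A parameter for $\Tt$ is an $r$-tuple of such characters.

Every tuple $\chi$ of characters trivial on $\mu_n$ is the parameter of a unique irreducible representation $\rho(\chi)$ of $\Tt$ of each type. Globally, for Hecke characters trivial on $\mu_n(\A)$, the automorphic functions on $\Tt(\A)$ with parameter $\chi$ form one copy of $\rho(\chi)=\otimes_v\rho(\chi_v)$; see \cite[\S II.1]{KP}. We let $I(\chi)$ be the principal series induced from $\rho(\chi)$. Twisting by $\overline{\gamma}_c|\det|^{1/2}$ changes the type, and multiplies each parameter by
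\begin{equation}\label{E:shift}
\chi_c\ab^{k+\frac12}\quad(\text{from type $2n$ to type $n$}),\qquad
\chi_{-c}\ab^{k+\frac12}\quad(\text{from type $n$ to type $2n$}).
\end{equation}

\subsection{\bf The intertwining operators}

For a character $\chi$ of $F_v^\times$ put
\[
\kappa(\chi)=\frac{L(0,\chi)L(0,\chi^{-1})}{L(1,\chi)L(1,\chi^{-1})}.
\]
For finite $v$, its divisor consists of a double pole at $\chi=1$ and simple zeros at $\chi=\ab^{\pm1}$. For complex $v$ we have $\kappa(z^p\bar z^q)\doteq (pq)^{-1}$.

Let $\tau$ be an irreducible representation of $\Gt_j(F_v)$ of type $n$. The composite of the standard intertwining operators from $\Ind_{\widetilde P_1}^{\Gt_{j+1}}\rho(\chi)\otimes\tau$ to $\Ind_{\widetilde P_1}^{\Gt_{j+1}}\rho(\chi^{-1})\otimes\tau$ and back is a scalar $J(\chi,\tau)$. For finite $v$, $J(\chi\ab^x,\tau)$ is a non-zero rational function of $q_v^{-x}$.

\begin{Prop}\label{P:intertwining}
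The following hold, for type $n$ unless stated otherwise.
\begin{enumerate}[(1)]
\item For a simple root $\alpha$, the composite of the two rank one operators on $I(\chi)$ is $\doteq\kappa(\chi\circ\alpha^\vee)$.
\item Let $v$ be finite and $\chi^2\neq1$. The representation $I(\chi)$ of $\Gt_1$ is reducible if and only if $\chi=\ab^{\pm1}$ for type $n$, and if and only if $\chi^2=\ab^{\pm1}$ for type $2n$.
\item Let $v\nmid 2n$ be finite and $\chi$ unramified. Restriction to the standard maximal compact subgroup identifies the Iwahori-fixed vectors of $I(\chi)$ with those of the principal series of $G_r(F_v)$ induced from $\chi$. This identification respects the intertwining operators. In particular the usual Gindikin--Karpelevich formula holds.
\item Suppose that $\tau$ embeds in a representation induced from $\sigma_1\otimes\cdots\otimes\sigma_a\otimes\tau_0$, which is supercuspidal if $v$ is finite and is a representation of $\Tt$ if $v$ is complex. Then
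\[
J(\chi,\tau)\doteq J(\chi,\tau_0)\prod_{t=1}^aJ_t(\chi).
\]
Here $J_t(\chi)=\kappa(\chi\chi_t)\kappa(\chi\chi_t^{-1})$ if $\sigma_t=\rho(\chi_t)$, and $J_t$ has no poles if $\sigma_t$ is a representation of $\GLt_p$ with $p>1$. The factor $J(\chi,\tau_0)$ has poles only where $\chi^2=1$, and it is $\doteq\kappa(\chi)$ if $\tau_0$ is the representation of $\Gt_0$.
\end{enumerate}
\end{Prop}
\begin{proof}
For (1) and (2), in any residual characteristic, see \cite[Theorem I.2.6]{KP} and \cite{Sz}. For (3) see \cite{Mc, Gao2}. Part (4) is the multiplicativity of intertwining operators, together with (1) and the fact that an operator with supercuspidal data on a maximal Levi subgroup is holomorphic unless the Weyl element fixes the data. For covering groups see \cite{Li}.
\end{proof}

We also recall that an unramified principal series of a complex group is irreducible if its exponent pairs with no coroot to a non-zero integer. A parameter $e$ corresponds to the exponent $e/n$, and $2k<n$. So
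\begin{equation}\label{E:complex}
\text{$I(e_1,\dots,e_r)$ is irreducible if $v$ is complex and $-k\leq e_i\leq k$ for all $i$.}
\end{equation}

\subsection{\bf The theta representations}

Put $\nu_r=(r,\dots,2,1)$ and $\nu'_r=(r-\frac12,\dots,\frac32,\frac12)$. The space $\Theta_r$ consists of the multi-residues of the Borel Eisenstein series of type $n$ at the parameter $\nu_r$. The space $\Theta'_r$ is defined in the same way with type $2n$ and $\nu'_r$.

\begin{Prop}\label{P:theta}
The following statements hold for $\Theta_r$ and $\nu_r$, and likewise for $\Theta'_r$ and $\nu'_r$.
\begin{enumerate}[(1)]
\item The local representation $I(-\nu_r)$ has a unique irreducible subrepresentation $\Theta_{r,v}$. For finite $v$ one has $(\Theta_{r,v})_B=\rho(-\nu_r)$.
\item The map $\varphi\mapsto\varphi_B$ is an isomorphism from $\Theta_r$ onto $\otimes_v\Theta_{r,v}\subseteq I(-\nu_r)$.
\item Globally and at each finite place, $(\Theta_r)_{P_p}=\theta_p\otimes\Theta_{r-p}$. Here $\theta_p$ is the theta representation of $\GLt_p$ whose exponent along the Borel subgroup is given by the first $p$ entries of $-\nu_r$. It satisfies the analogues of (1) and (2).
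\end{enumerate}
\end{Prop}
\begin{proof}
See \cite[Theorems I.2.9 and II.2.1]{KP} for $\GL_p$, and \cite{FG2, FG3, Gao1} for $\Sp_{2r}$.
\end{proof}

The global tensor product in (3) is a completed one. Whenever we describe a space of constant terms as a tensor product, we use only two things: it contains all pure tensors, and each of its members lies in one factor when the other variable is fixed.

By Frobenius reciprocity, an irreducible representation whose Jacquet module along $B$ is a non-zero multiple of $\rho(-\nu_r)$ is isomorphic to $\Theta_{r,v}$. Since $\nu_r$ is regular, $\Theta_{r,v}$ is also the only subrepresentation of $I(-\nu_r)$ with such a Jacquet module. Finally, we need

\begin{Prop}\label{P:GL}
Globally and at each finite place, $\theta_p$ is generic if and only if $p\leq n$.
\end{Prop}
\begin{proof}
See Appendix \ref{A:GL}.
\end{proof}

\section{\bf The Fourier--Jacobi coefficients}\label{S:FJ}

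In this section $\cA$ is an automorphic space on $\Gt_r(\A)$.

\subsection{\bf The exchange of roots}

Let $\n$ be the Lie algebra of a unipotent $F$-subgroup, and suppose $f\in\g^\ast(F)$ vanishes on $[\n,\n]$. We put
\[
\cF_{\n,f}\varphi(g)=\int_{[\exp\n]}\varphi(ug)\,\overline{\psi}(f(\log u))\,du.
\]
A nilpotent $f$ lies in an $\mathfrak{sl}_2$-triple, whose semisimple element $h$ satisfies $[h,f]=-2f$. We call $h$ neutral for $f$, and write $\cF_f$ for the coefficient with $\n=\g_{h\geq2}$. A partition \emph{occurs} in $\cA$ if it is the Jordan type of some $f$ with $\cF_f(\cA)\neq0$. Thus $\cO(\cA)$ is the set of maximal partitions that occur.

\begin{Prop}\label{P:GGS}
Let $P$ be a parabolic subgroup with Levi part $M$, and let $f$ be a nilpotent element of the Lie algebra of $M$. If the coefficient of $M$ attached to $f$ is non-zero on $\cA_P$, then $\cF_f(\cA)\neq0$. The converse holds if the Jordan type of $f$ lies in $\cO(\cA)$.
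\end{Prop}
\begin{proof}
This is the comparison of the Whittaker pairs $(h,f)$ and $(h+tZ,f)$, where $Z$ defines $P$ and $t$ is large. It is proven, for covering groups as well, in \cite{GGS, GGKPS}.
\end{proof}

\begin{Lem}\label{L:exchange}
Let $\cc\oplus A\oplus A'$ be the Lie algebra of a unipotent subgroup, and let $f$ vanish on $A\oplus A'$. Assume that
\[
[\cc+A+A',\cc]+[A,A]+[A',A']\subseteq\cc\cap\ker f,\qquad [A,A']\subseteq\cc,
\]
and that $f([a,a'])$ is a perfect pairing of $A$ with $A'$. Then $\cF_{\cc+A,f}$ vanishes on $\cA$ if and only if $\cF_{\cc+A',f}$ does.

More precisely, let $L$ normalize $\cc$, $\cc+A$, $\cc+A'$ and their characters, and let $d(l)$ be the modulus of $l\in L$ on $(\cc+A')/\cc$. As spaces of functions on $\widetilde L(\A)$,
\[
\cF_{\cc+A',f}(\cA)=d\cdot\cF_{\cc+A,f}(\cA).
\]
At a finite place the two twisted Jacquet modules differ by the same twist.
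\end{Lem}
\begin{proof}
This is \cite[Lemma 7.1]{GRS} and its corollaries, whose proofs involve unipotent subgroups only. One has $\cF_{\cc+A',f}\varphi(l)=\int_{A'(\A)}\cF_{\cc+A,f}\varphi(\exp(a')l)\,da'$. By the theorem of Dixmier and Malliavin, $\varphi$ is a finite sum of convolutions along $A(\A)$. This replaces the integral by convolutions with Schwartz functions on $A'(\A)$, and moving $l$ past $\exp(a')$ produces $d(l)$. The roles of $A$ and $A'$ are symmetric. The local statement follows from the Stone--von Neumann theorem.
\end{proof}

The next lemma is a case of the raising of orbits studied in \cite{JLS}.

\begin{Lem}\label{L:raising}
Let $r=n$ and let $\cA$ be of type $2n$. If $(n,n)$ occurs in $\cA$, then so does $(n+1,n-1)$.
\end{Lem}
\begin{proof}
Write $V=U\otimes E$, where $U$ is a quadratic space of dimension $n$ and $E$ is a symplectic plane with basis $e_\pm$. We may assume $\cF_{f_0}(\cA)\neq0$ for a regular nilpotent $f_0\in\mathfrak{so}(U)$, with neutral element $h$. We have $\g=\wedge^2U\oplus(\Sym^2U\otimes\Sym^2E)$. Let $q\in\Sym^2U$ be the invariant vector, and put $\ell=Fq\otimes e_+^2\subseteq\ssp(E)$.

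The functions $\cF_{f_0}\varphi$ are left invariant under $\Sp(E)(F)$. Suppose they were also left invariant under $\exp\ell(\A)$. They would then be invariant under the lifts of both root groups of $\Sp(E)(F_v)$, for any finite $v$. Since $\dim U$ is odd, the double cover does not split over $\Sp(E)(F_v)$. So the group generated by these lifts meets $\mu_{2n}$ non-trivially, and the functions would vanish. Hence $\cF_{\g_{h\geq2}+\ell,f}(\cA)\neq0$ for some $f=f_0+bq\otimes e_-^2$ with $b\neq0$.

Let $h_Ee_\pm=\pm e_\pm$ and $S=h+h_E$. Then $f$ has type $(n+1,n-1)$ and $S$ is neutral for $f$. With subscripts denoting $h$-weights, put
\[
\cc=(\g_{h\geq2}\cap\g_{S\geq2})+\ell,\qquad
A=\big((\Sym^2U)_0\cap q^\perp\big)\otimes e_+^2,\qquad
A'=(\Sym^2U)_2\otimes e_-^2.
\]
Then $\cc+A'=\g_{h\geq2}+\ell$ and $\cc+A=\g_{S\geq2}$. The bracket conditions of Lemma \ref{L:exchange} follow from the weights, together with $[A',\ell]\subseteq(\Sym^2U)_2\otimes e_+e_-\subseteq\ker f$. The pairing is perfect because $f_0$ maps $(\Sym^2U)_2$ isomorphically onto $(\Sym^2U)_0\cap q^\perp$. So $\cF_f(\cA)\neq0$.
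\end{proof}

\subsection{\bf The descent}\label{SS:FJ}

Let $1\leq m\leq r$, and let $V=V_1\oplus V_2$ be an orthogonal decomposition with $\dim V_1=2m$. Choose a basis $v_i$ of $V_1$, indexed by the odd $i$ with $|i|\leq 2m-1$, in which $v_i$ is dual to $v_{-i}$. Define $h_1\in\ssp(V_1)$ by $h_1v_i=iv_i$. For $c\in F^\times$ let $f_{m,c}\in\ssp(V_1)$ be the regular nilpotent element that reads off the sum of the short simple root coordinates and $c$ times the long one.

The group $H=\exp(v_1V_2+Fv_1^2)$ is the Heisenberg group of $V_2$. Let $\omega_c$ be the Weil representation of $H\rtimes\Spt(V_2)$ whose central character is given by $f_{m,c}$, and let $\vartheta_\Phi$ be the theta series of $\Phi\in\omega_c$. The functions
\[
g\mapsto\int_{[H]}\cF_{f_{m,c}}\varphi(ug)\,\overline{\vartheta_\Phi(ug)}\,du,\qquad g\in\Gt_{r-m}(\A),
\]
span an automorphic space $\FJ_{m,c}(\cA)$ of the other type. It depends only on the square class of $c$. Convolution along $H$ can be moved from $\Phi$ to $\varphi$, so one gets the same space by using only factorizable $\Phi$. For $m=r$ these are the Whittaker coefficients, and we call $\cA$ \emph{$c$-generic} if $\FJ_{r,c}(\cA)\neq0$.

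At a finite place we define the exact functor
\[
\FJ_{m,c}(\pi)=\big(\pi_{\exp\g_{h_1\geq2},\,f_{m,c}}\otimes\overline{\omega}_c\big)_H.
\]
As a representation of $\Gt_{r-m}(F_v)$, the global space $\FJ_{m,c}(\cA)$ is a quotient of the local functor applied to $\cA$.

We will unfold the theta series as follows. Write $V_2=X\oplus V'\oplus X^\ast$ with $X$ and $X^\ast$ isotropic, and let $H'$ be the Heisenberg group of $V'$. Use the mixed model, and take $\Phi=\Phi_1\otimes\Phi'$ with $\Phi_1$ a Schwartz function on $X^\ast(\A)$. Let $Q\subseteq\Sp(V_2)$ be a unipotent group that preserves $X$ and acts trivially on $X^\perp/X$. Let $f_2\in\ssp(V_2)$ define a character of $Q$, and put
\[
\n=\g_{h_1\geq2}+v_1X+\operatorname{Lie}Q,\qquad f=f_{m,c}+f_2.
\]
The series $\vartheta_\Phi$ is the sum over $X^\ast(F)$ of the translates of a function that is left invariant under $Q(\A)$ and $\exp(v_1X)(\A)$. Collapse this sum with the integral over $[H]$. The $(Q,f_2)$-coefficient of the descent, at the identity, becomes
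\begin{equation}\label{E:unfold}
\int_{[H']}\cF_{\n,f}\varphi'(u)\,\overline{\vartheta_{\Phi'}(u)}\,du,
\qquad\text{where }
\varphi'=\int_{X^\ast(\A)}\overline{\Phi_1(y)}\,\varphi(\,\cdot\,\exp(v_1y))\,dy.
\end{equation}
Such functions $\varphi'$ span $\cA$.

\begin{Lem}\label{L:compose}
Let $f=f_{m,c}+f_2$, where $f_2\in\ssp(V_2)$ is nilpotent with Jordan blocks of size at most $2m$. Then $\cF_f(\cA)\neq0$ if and only if $\cF_{f_2}(\FJ_{m,c}(\cA))\neq0$.
\end{Lem}
\begin{proof}
Let $h_2$ be neutral for $f_2$, with weight spaces $V_{2,j}$, where $|j|\leq 2m-1$. For $0<t<1$ put
\[
\n_t=\ssp(V_1)_{h_1\geq2}+\ssp(V_2)_{h_2\geq2}+\sum_{i+tj>1}v_iV_{2,j}.
\]
Take $X=\sum_{j>0}V_{2,j}$ and $Q=\exp\ssp(V_2)_{h_2\geq2}$. For small $t$, $\n_t$ is the algebra $\n$ of \eqref{E:unfold}. The theta series are complete on $[H']$ for the given central character. So $\cF_{f_2}(\FJ_{m,c}(\cA))\neq0$ if and only if $\cF_{\n_t,f}(\cA)\neq0$ for small $t$.

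When $t$ crosses a critical value, the sum $A$ of the $v_iV_{2,j}$ with $i+tj=1$ and $j>0$ enters the algebra. The analogous sum $A'$ with $j<0$ leaves it. Apply Lemma \ref{L:exchange} with $\cc=\n_t$. The bracket of two elements of $V_1V_2$ of $(h_1+th_2)$-weight at least $1$ has two components. The one in $\ssp(V_2)$ has $h_2$-weight at least $2/t>2$. The one in $\ssp(V_1)$ has $h_1$-weight at least $2$, and vanishes unless the two $h_2$-weights are opposite. This gives the bracket conditions. It also shows that $f$ pairs $v_iV_{2,j}$ with $v_{2-i}V_{2,-j}$, perfectly if both $i$ and $2-i$ are weights of $V_1$. This is clear when $j<0$. When $j>0$ it follows from $i=1-tj>2-2m$.

For $t$ close to $1$, $\n_t$ is the sum of $\g_{h\geq2}$ and an isotropic subspace of $\g_{h=1}$, where $h=h_1+h_2$. The form $f([\,\cdot\,,\cdot\,])$ is non-degenerate on $\g_{h=1}$. So all the characters that occur in the Fourier expansion of $\cF_f\varphi$ along this subspace are rationally conjugate. Hence $\cF_{\n_t,f}(\cA)\neq0$ if and only if $\cF_f(\cA)\neq0$.
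\end{proof}

\subsection{\bf Compatibility with constant terms}

\begin{Prop}\label{P:constant}
Let $p\geq1$ and $m+p\leq r$.
\begin{enumerate}[(1)]
\item Assume $\FJ_{m+i,c}(\cA_{P_{p-i}})=0$ for $1\leq i\leq p$, the descent being taken in the symplectic variable. Then
\[
\FJ_{m,c}(\cA)_{P_p}=\overline{\gamma}_c|\det|^{1/2}\cdot\FJ_{m,c}(\cA_{P_p}).
\]
\item For a smooth representation $\pi$ at a finite place there is an exact sequence
\[
0\rightarrow\pi^\circ\rightarrow\FJ_{m,c}(\pi)_{P_1}\rightarrow
\overline{\gamma}_c\ab^{1/2}\otimes\FJ_{m,c}(\pi_{P_1})\rightarrow0.
\]
If $\FJ_{m+1,c}(\pi)_B=0$, then $(\pi^\circ)_B=0$, where $B$ is the Borel subgroup of $G_{r-m-1}$.
\end{enumerate}
\end{Prop}
\begin{proof}
Use \eqref{E:unfold} with $\dim X=p$, $f_2=0$ and $\operatorname{Lie}Q=XV'+\Sym^2X$. If we evaluate at $(a,g')\in\GLt(X)\times\Spt(V')$ rather than at the identity, the mixed model contributes $\overline{\gamma}_c(a)|\det a|^{1/2}$. The substitution in $y$ contributes $|\det a|^{-1}$.

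Let $Z$ act by $1$, $0$, $-1$ on $X$, $V_1\oplus V'$, $X^\ast$. Put $\n_t=\operatorname{Lie}Q+\g_{h_1+tZ>1}$, which is $\n$ for small $t>0$. At $t=2,4,\dots,2m-2$ the space $A=Xv_{1-t}$ enters and $A'=X^\ast v_{1+t}$ leaves. Lemma \ref{L:exchange} applies with $\cc=\n_t$ and $L=\GL(X)\times(H'\rtimes\Sp(V'))$, and each step contributes $|\det a|^{-1}$. So far the total factor is $\overline{\gamma}_c|\det|^{1/2-m}$. The normalizations of the constant terms on $G_r$ and on $G_{r-m}$ differ by $|\det|^m$, which gives the twist in the statement.

The algebra that we have reached, together with $Y=Xv_{1-2m}$, is the sum of the nilradical of $P_p\subseteq G_r$ and $\ssp(V_1\oplus V')_{h_1\geq2}$. Expand along $Y$. The trivial character gives $\FJ_{m,c}(\cA_{P_p})$. The non-trivial characters form one orbit of $\GL(X)(F)$, with a mirabolic subgroup as stabilizer. Expand such a term along the successive columns of this subgroup, and stop when the trivial character is met or the columns are exhausted. Each resulting term is the coefficient attached to $f_{m+i,c}$ of a constant term along $P_{p-i}$, for some $1\leq i\leq p$. These terms vanish by assumption, which proves (1).

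Locally, with $p=1$, the same steps identify $\FJ_{m,c}(\pi)_{P_1}$ with a twist of a module that carries a smooth action of $Y\cong F_v$ commuting with $\Gt_{r-m-1}$. Its coinvariants are $\FJ_{m,c}(\pi_{P_1})$, and we let $\pi^\circ$ be the kernel. Its coinvariants for each non-trivial character are isomorphic to $\FJ_{m+1,c}(\pi)$. A smooth $Y$-module is zero if its coinvariants vanish for every character. Applying this to $(\pi^\circ)_B$ proves (2).
\end{proof}

\section{\bf On the local theta representations}

In this section $v$ is any finite place and $c\in F_v^\times$.

\subsection{\bf The end of the generic range}

\begin{Thm}\label{T:local}
The representation $\Theta_{m,v}$ is not $c$-generic if $m\geq k+1$. The representation $\Theta'_{m,v}$ is not $c$-generic if $m\geq k+2$, or if $m=k+1$ and $c$ is not a square.
\end{Thm}
\begin{proof}
Let $\pi_m$ denote either family. By Proposition \ref{P:theta} (3), $\pi_m$ embeds in the representations induced from $\theta_1\otimes\pi_{m-1}$ and from $\theta_m$. Whittaker models are hereditary (Rodier; see \cite{Banks} for covers). So by Proposition \ref{P:GL} there is a least $m_0\leq n+1$ for which $\pi_{m_0}$ is not $c$-generic, and no later member is $c$-generic. There is nothing to prove unless $m_0\geq k+2$, which we now assume.

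Consider the representation $\sigma=\FJ_{m_0-1,c}(\pi_{m_0})$ of $\Gt_1$. In Proposition \ref{P:constant} (2) the first term is zero, and the last is non-zero because $\pi_{m_0-1}$ is $c$-generic. By \eqref{E:shift}, $\sigma_B$ is therefore a non-zero multiple of $\rho(\chi)$, where
\[
\chi=\chi_{-c}\ab^{k+\frac12-m_0}\ \text{(type $2n$) for $\Theta$},\qquad
\chi=\chi_c\ab^{k+1-m_0}\ \text{(type $n$) for $\Theta'$}.
\]
In both cases $\chi^2\neq1$. There is a non-zero map $\sigma\rightarrow I(\chi)$. It is not onto, since $I(\chi)_B$ contains $\rho(\chi^{-1})$. Hence $I(\chi)$ is reducible. By Proposition \ref{P:intertwining} (2) this is impossible for $\Theta$, and for $\Theta'$ it forces $m_0=k+2$ and $\chi_c=1$.
\end{proof}

\begin{Cor}\label{C:local}
\begin{enumerate}[(1)]
\item For $(m,c)$ in the respective ranges of Theorem \ref{T:local} and all $r\geq m$, we have $\FJ_{m,c}(\Theta_{r,v})_B=0$ and $\FJ_{m,c}(\Theta'_{r,v})_B=0$.
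\item For $j\geq0$, $\FJ_{k+1,1}(\Theta'_{k+1+j,v})_B$ is a possibly zero multiple of $\rho(-\nu_j)$.
\end{enumerate}
\end{Cor}
\begin{proof}
Part (1) follows from Proposition \ref{P:constant} (2) by induction on $r-m$, the case $r=m$ being the theorem. For (2), use the same sequence and induction on $j$. The first term contributes nothing by (1). In the last term $\GLt_1$ acts with the parameter $-(k+j+\frac12)+(k+\frac12)=-j$.
\end{proof}

\subsection{\bf A pole of the intertwining operator}

\begin{Lem}\label{L:pole}
For $j\geq1$, the standard intertwining operator $M_v(x)$ on $\Ind\rho(\ab^x)\otimes\Theta_{j,v}$ has a pole at $x=j$.
\end{Lem}
\begin{proof}
We have $M_v(-x)M_v(x)\doteq\prod_{|i|\leq j}\kappa(\ab^{x+i})$, and this has a pole at $x=j$. So it suffices to show that $M_v(y)$ is holomorphic at $y=-j$.

Embed the induced representation in $I(y,-j,\dots,-1)$. Then $M_v(y)$ is a product of rank one operators with the parameters $y+j,\,y+j-1,\dots,\,y-j$, applied in this order. At $y=-j$ only the first has a pole, and the pole is simple. Evaluated at the identity, its residue kills every $\phi$ with $\phi(1)=0$, because the integral converges for such $\phi$. So the residue is induced by a map between the inducing representations of $\Tt$, both of which are $\rho(-j,-\nu_j)$. It is thus a scalar, and preserves $\Ind\rho(\ab^{-j})\otimes\Theta_{j,v}$.

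At $y=-j$, the second operator is induced from the operator on $I(-\nu_j)$ attached to the first simple root of $G_j$. That operator kills $\Theta_{j,v}$, since the reflected parameter does not occur in $(\Theta_{j,v})_B$. So the product has no pole.
\end{proof}

\section{\bf The global theta representations}

\subsection{\bf The vanishing of the higher descents}

We define spaces of type $n$ on $\Gt_j(\A)$ by
\[
\cD_j=\FJ_{k+1,1}(\Theta'_{k+1+j}),\qquad j\geq0.
\]
By Corollary \ref{C:local} (2), for every finite $v$,
\begin{equation}\label{E:D_Jacquet}
\text{the Jacquet module of $\cD_j$ along $B(F_v)$ is a multiple of $\rho(-\nu_j)$.}
\end{equation}

\begin{Prop}\label{P:vanishing}
Let $c\in F^\times$.
\begin{enumerate}[(1)]
\item $\FJ_{m,c}(\Theta'_r)=0$ if $m\geq k+2$, or if $m=k+1$ and $c$ is not a square.
\item $\FJ_{m,c}(\Theta_r)=\FJ_{m,c}(\cD_r)=0$ if $m\geq k+1$.
\item $(\cD_r)_{P_p}=\theta_p\otimes\cD_{r-p}$, with the same $\theta_p$ as for $\Theta_r$.
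\end{enumerate}
\end{Prop}
\begin{proof}
A non-zero function in a descent is spherical at almost all $v$. At such a place it generates a representation with non-zero Jacquet module along $B$. If $c$ is not a square, we may also choose $v$ so that $c$ is not a square in $F_v$. For $\Theta_r$ and $\Theta'_r$ this contradicts Corollary \ref{C:local} (1).

Now let $\varphi\in\cD_r$. For almost all $v$, the representation of $\Gt_r(F_v)$ that it generates lies in the unramified Bernstein block. By \eqref{E:D_Jacquet} its Jacquet module is a finite multiple of $\rho(-\nu_r)$. So it has finite length, and all its constituents are $\Theta_{r,v}$. Since $\FJ_{m,c}$ is exact, the same argument applies.

Part (3) follows from (1), Proposition \ref{P:constant} (1), Proposition \ref{P:theta} (3) and \eqref{E:shift}.
\end{proof}

\subsection{\bf The absence of cusp forms}

\begin{Thm}\label{T:no_cusp}
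Let $1\leq j\leq k$. There is no irreducible cuspidal representation $\tau$ of $\Gt_j(\A)$ of type $n$ such that $(\tau_v)_B$ is a possibly zero multiple of $\rho(-\nu_j)$ for every finite $v$.
\end{Thm}
\begin{proof}
Suppose $\tau$ exists. At a finite place with $(\tau_v)_B\neq0$, and so at almost every place, we have $\tau_v\cong\Theta_{j,v}$. Let $S_0$ consist of the remaining finite places and the archimedean places. Put
\[
Q_v(\chi)=J(\chi,\tau_v)\Big/\prod_{|i|\leq j}\kappa(\chi\ab^i).
\]
By Proposition \ref{P:intertwining} (4), $Q_v\doteq1$ for $v\notin S_0$.

We compare the $Q_v$ by a global functional equation, a device familiar from the work of Shahidi and of Mui\'c and Savin on Plancherel measures. Let $\chi$ be the $n$-th power of a Hecke character of finite order. The two global intertwining operators for $\rho(\chi\ab^x)\otimes\tau$ are inverse to each other (\cite[IV.1.10]{MW}). The Gindikin--Karpelevich formula and the functional equation of Hecke $L$-functions therefore give
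\begin{equation}\label{E:product}
\prod_{v\in S_0}Q_v(\chi_v\ab^x)\doteq1.
\end{equation}

\noindent{\bf The finite places.} Suppose $v\in S_0$ is finite. Put $\Lambda=\Z+\frac{2\pi\sqrt{-1}}{\log q_v}\Z$. For any other finite $w\in S_0$, the restriction of $Q_w$ to the unramified characters is a rational function of the value at a uniformizer. Its zeros and poles in $\C^\times$ and the numbers $q_w^{-x}$, $x\in\Lambda$, lie in a finitely generated subgroup of $\C^\times$. Such a group contains only finitely many roots of unity.

By the Grunwald--Wang theorem we may choose $\chi$ with $\chi_v=1$, and with $\chi_w$ unramified of large prime order for all those $w$. Then $Q_w(\chi_w\ab^x)$ has no zero or pole on $\Lambda$. The archimedean factors in \eqref{E:product} are rational functions of $x$, while $Q_v(\ab^x)$ is periodic. It follows that $Q_v(\ab^x)$ has no zero or pole at any integer $x$.

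Write the supercuspidal support of $\tau_v$ as in Proposition \ref{P:intertwining} (4). For $x\in\Z$, let $\mu(x)$ be the number of pairs $(t,\pm)$ such that $\sigma_t=\rho(\chi_t)$ and $\chi_t^{\pm1}=\ab^x$. Put $u(x)=\mathbf{1}_{|x|\leq j}-\mu(x)$. The divisor of $\kappa$ shows that $2u(x)-u(x-1)-u(x+1)$ is the order of the pole at $x$ of the product of the remaining factors of $J(\ab^x,\tau_v)$. So this number is at most $0$ for $x\geq1$.

Hence the integers $d(x)=u(x-1)-u(x)$, $x\geq1$, form a non-increasing sequence. It is eventually zero, and its sum is $u(0)\leq1$. Therefore $d(x)=0$ for $x\geq2$, and $u(x)=0$ for $x\geq1$. This says that $\mu(1)=\cdots=\mu(j)=1$. So the support has $j$ factors $\GLt_1$, and $(\tau_v)_B\neq0$. This contradicts $v\in S_0$. We conclude that $\tau_v\cong\Theta_{j,v}$ for all finite $v$.

\noindent{\bf The archimedean places.} Embed $\tau_v$ in a principal series with parameters $z^{p_{v,t}}\bar z^{q_{v,t}}$, $1\leq t\leq j$. Here $p_{v,t}-q_{v,t}\in n\Z$, because parameters are trivial on $\mu_n$. With $\chi=1$, \eqref{E:product} reads
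\[
\prod_{v|\infty}\prod_{t=1}^j(x^2-p_{v,t}^2)(x^2-q_{v,t}^2)=\prod_{v|\infty}\prod_{i=1}^j(x^2-i^2)^2.
\]
So all $p_{v,t}$ and $q_{v,t}$ are integers in $[-j,j]$. As $2j<n$, we get $p_{v,t}=q_{v,t}$. By \eqref{E:complex}, $\tau_v$ is the full principal series. If $b_v$ is the number of $t$ with $|p_{v,t}|=j$, then $\sum_vb_v$ is the number of archimedean places.

The operator $M_v(x)$ on $\Ind\rho(\ab^x)\otimes\tau_v$ is a product of rank one operators with the parameters $x$ and $x\pm p_{v,t}$. At $x=j$ these lie in $[0,n)$. A factor with positive parameter is holomorphic and invertible. A factor with parameter $0$ has a simple pole with invertible residue. So $M_v(x)$ has a pole of order $b_v$ at $x=j$.

\noindent{\bf The contradiction.} Take $\chi=1$. Let $S$ be a large finite set of places, containing a place $v_0\nmid 2n$ at which all the data are unramified. On vectors that are spherical outside $S$, the global operator is
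\[
M(x)=\frac{\zeta^S(x-j)}{\zeta^S(x+j+1)}\bigotimes_{v\in S}M_v(x).
\]
The ratio has a zero of order $|S|-1$ at $x=j$. By Lemma \ref{L:pole} and the previous step, the tensor product has a pole of order at least $|S|$. So $M(x)$ has a pole at $x=j>0$. Since $\tau$ is cuspidal, the pole is simple, and the form $\operatorname{Res}_{x=j}\langle M(x)\phi,\phi'\rangle$ is semidefinite (\cite[IV.3]{MW}). Indeed, up to a constant it is the inner product of the residues of the Eisenstein series.

This form is a non-zero multiple of the tensor product of the leading terms of the local forms. So it suffices to show that the one at $v_0$ is indefinite. By Proposition \ref{P:intertwining} (3), on Iwahori-fixed vectors we may compute in the linear group, with the trivial representation in place of $\Theta_{j,v_0}$. There the induced representation consists of functions on $\mathbb{P}^{2j+1}(F_{v_0})$. The operator has the kernel $|\langle y,y'\rangle|^{x-j-1}$ on primitive vectors.

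The characteristic functions of the residue discs are translates of Iwahori-fixed vectors by the maximal compact subgroup. Hence the form on their span is determined by its values on Iwahori-fixed vectors, and is the same for the cover. On two such functions the residue at $x=j$ is a fixed positive number if the two points are orthogonal over the residue field, and is zero otherwise. As $2j+2\geq4$, we can choose two non-orthogonal points that are both orthogonal to a third. The Gram matrix is then proportional to
\[
\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix},
\]
which has positive diagonal and determinant $-1$. So the form is indefinite.
\end{proof}

\subsection{\bf The genericity}

\begin{Thm}\label{T:descent}
For $0\leq j\leq k$ we have $\cD_j=\Theta_j$, and this space is generic. Also $\Theta'_j$ is generic for $j\leq k+1$.
\end{Thm}
\begin{proof}
We first show $\cD_j\subseteq\Theta_j$ by induction on $j\leq k$. The case $j=0$ is trivial. Let $\varphi\in\cD_j$. By Proposition \ref{P:vanishing} (3), $\varphi_B\in I(-\nu_j)$. By \eqref{E:D_Jacquet} and the remark after Proposition \ref{P:theta}, its components at each finite place lie in $\Theta_{j,v}$. At the archimedean places $\Theta_{j,v}=I(-\nu_j)$ by \eqref{E:complex}. So there is a unique $\xi\in\Theta_j$ with $\xi_B=\varphi_B$.

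Put $\varphi^\circ=\varphi-\xi$, and let $1\leq p\leq j$. By Proposition \ref{P:vanishing} (3) and the induction hypothesis, $\varphi^\circ_{P_p}$ lies in $\theta_p$ in the first variable and in $\Theta_{j-p}$ in the second. The constant term along the Borel subgroup is injective on both of these spaces, and $\varphi^\circ_B=0$. Hence $\varphi^\circ_{P_p}=0$, and $\varphi^\circ$ is cuspidal.

Being of uniform moderate growth, $\varphi^\circ$ is rapidly decreasing. So $\varphi\mapsto\varphi^\circ$ is an equivariant map from $\cD_j$ to the cuspidal spectrum. If it were non-zero, it would project non-trivially to an irreducible cuspidal $\tau$. Each finite component $\tau_v$ would be a quotient of $\cD_j$. By \eqref{E:D_Jacquet} this contradicts Theorem \ref{T:no_cusp}. Thus $\varphi=\xi\in\Theta_j$.

Next, the constant term of $\Theta'_n$ along $P_n$ is $\theta_n$, which is generic. By Proposition \ref{P:GGS}, $(n,n)$ occurs in $\Theta'_n$. By Lemma \ref{L:raising}, so does $(n+1,n-1)$. By Lemma \ref{L:compose}, $\FJ_{k+1,c}(\Theta'_n)$ is generic for some $c$, and $c$ is a square by Proposition \ref{P:vanishing} (1). Since $n=(k+1)+k$, this says that $\cD_k$ is generic.

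By irreducibility $\cD_k=\Theta_k$. Taking constant terms, we get $\cD_j\neq0$, and hence $\cD_j=\Theta_j$, for all $j\leq k$. For $j=0$ this is the genericity of $\Theta'_{k+1}$.

Finally, $\Theta_j$ consists of residues of Eisenstein series induced from $\rho(\ab^x)\otimes\Theta_{j-1}$. The Whittaker coefficients of these series unfold to integrals of those of $\Theta_{j-1}$. So if $\Theta_j$ is generic, then so is $\Theta_{j-1}$. The same holds for $\Theta'_j$.
\end{proof}

\subsection{\bf The largest orbit}

We need a global counterpart of the argument for Theorem \ref{T:local}.

\begin{Lem}\label{L:SL2}
Let $\varphi$ belong to an automorphic space of type $n$ on $\Gt_1(\A)$. Suppose $\varphi_B\in I(\eta\ab^x)$, where $\eta^2=1$ and $2\leq x\leq k$. Then $\varphi_B=0$.
\end{Lem}
\begin{proof}
The intertwining operator $M(s)$ on $I(\eta\ab^s)$ is the product of $L^S(s,\eta)/L^S(s+1,\eta)$ and of local operators that converge for $\operatorname{Re}s>0$. So its only possible pole in this half plane is $s=1$. At $s=x$ the ratio is non-zero, and all the local principal series are irreducible by Proposition \ref{P:intertwining} (2) and \eqref{E:complex}. Hence $M(x)$ is injective.

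Subtract from $\varphi$ the Eisenstein series of $\varphi_B$. The difference $\varphi'$ has constant term $-M(x)\varphi_B$. The exponent is negative, so $\varphi'$ is square-integrable. Let $\phi(s)\in I(\eta\ab^s)$ be a Paley--Wiener section with $\phi(1)=0$. Its pseudo-Eisenstein series has norm at most a constant times the $L^2$-norm of $\phi$ on the imaginary axis. Its inner product with $\varphi'$ is a fixed non-zero multiple of $\langle\varphi'_B,\phi(x)\rangle$.

Replace $\phi(s)$ by $e^{b(s-x)}\phi(s)$ and let $b\rightarrow\infty$. The norm tends to zero, while the inner product is unchanged. Since $\phi(x)$ is arbitrary, $\varphi'_B=0$, and so $\varphi_B=0$.
\end{proof}

\begin{Thm}\label{T:orbit}
For all $r\geq1$ we have $\cO(\Theta_r)=\cO(\cD_r)=\{\lambda(r)\}$.
\end{Thm}
\begin{proof}
Let $\cA_r$ denote either family. We know three things: $(\cA_r)_{P_p}=\theta_p\otimes\cA_{r-p}$; $\FJ_{m,c}(\cA_r)=0$ for $m>k$; and $\cA_r$ is generic for $r\leq k$.

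Let $\lambda\in\cO(\cA_r)$, with largest part $\lambda_1$. If $\lambda_1=2m$ is even, Lemma \ref{L:compose} gives $\FJ_{m,c}(\cA_r)\neq0$ for some $c$, so $m\leq k$. If $\lambda_1$ is odd, an element of type $\lambda$ lies in the Levi part of a conjugate of $P_{\lambda_1}$, and is regular in the factor $\GL_{\lambda_1}$. By the converse in Proposition \ref{P:GGS}, $\theta_{\lambda_1}$ is generic, so $\lambda_1\leq n$. In both cases $\lambda\leq\lambda(r)$.

It remains to show that $\lambda(r)$ occurs. If $\lambda(r-n)$ occurs in $\cA_{r-n}$, then $\lambda(r)=(n,n,\lambda(r-n))$ occurs in $\cA_r$, by Proposition \ref{P:GGS} for $P_n$. So we may assume $r\leq 2k$. For $r\leq k$ the claim is the genericity. For $r=2k$ we have $\lambda(r)=(2k,2k)$, and we apply Proposition \ref{P:GGS} to $P_{2k}$.

This leaves $r=k+j$ with $1\leq j\leq k-1$, where $\lambda(r)=(2k,2j)$. Choose $c$ such that $\cA_k$ is $c$-generic, and put $\cE_j=\FJ_{k,c}(\cA_{k+j})$. By Lemma \ref{L:compose} it suffices to show that $\cE_j$ is generic. We have $\cE_0\neq0$, and Proposition \ref{P:constant} (1) gives
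\[
(\cE_j)_{P_1}=\rho(\chi_{-c}\ab^{\frac12-j})\otimes\cE_{j-1}.
\]
In particular $\cE_1\neq0$. A non-zero genuine function on $\Gt_1(\A)$ cannot equal its constant term, because the cover does not split. So $\cE_1$ is $c'$-generic for some $c'$.

Suppose that $\cE_{j-1}$ is $c'$-generic and $\cE_j$ is not, for some $2\leq j\leq k-1$. Then Proposition \ref{P:constant} (1) applies to $\FJ_{j-1,c'}(\cE_j)$, a space of type $n$ on $\Gt_1(\A)$. Its constant terms are not all zero. By \eqref{E:shift} they have the parameter $\chi_{-cc'}\ab^{k+1-j}$. Since $2\leq k+1-j\leq k$, this contradicts Lemma \ref{L:SL2}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $\Theta_r$ this is Theorem \ref{T:orbit}, and for $\Theta'_r$ with $r\leq k+1$ it is Theorem \ref{T:descent}. Let $r>k+1$ and put $\lambda'=(n+1,\lambda(r-k-1))$. By Lemma \ref{L:compose} and Theorem \ref{T:orbit} for $\cD_{r-k-1}$, the partition $\lambda'$ occurs in $\Theta'_r$.

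Let $\lambda\in\cO(\Theta'_r)$. We argue as in the previous proof, now with Proposition \ref{P:vanishing} (1), and get $\lambda_1\leq n+1$. If $\lambda_1\leq n$, then $\lambda\leq\lambda(r)\leq\lambda'$, the last inequality being immediate from the formula for $\lambda(r)$. If $\lambda_1=n+1$, then Lemma \ref{L:compose} and Proposition \ref{P:vanishing} (1) show that $(\lambda_2,\lambda_3,\dots)$ occurs in $\cD_{r-k-1}$. So again $\lambda\leq\lambda'$.
\end{proof}

\appendix
\section{\bf On the genericity of the theta representation of $\GLt_p$}\label{A:GL}

Here we prove Proposition \ref{P:GL}. It is essentially due to Kazhdan and Patterson. We give the argument because we rely on the statement at the places dividing $n$. After twisting by $\overline{\gamma}_1$ we may assume that $\theta_p$ is of type $n$.

At a finite place $v\nmid n$ the assertion is contained in \cite[Theorem I.3.5]{KP}. A globally generic representation is generic at every place. So it suffices to show that if $\theta_{p,v}$ is generic for one finite $v$, then $\theta_p$ is globally generic.

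Let $\mathcal{P}$ be the mirabolic subgroup. The bottom piece of the Bernstein--Zelevinsky filtration of $\theta_{p,v}$ is non-zero and stable under $\widetilde{\mathcal{P}}(F_v)$. Its derivatives of order less than $p$ vanish. Let $\varphi\neq0$ be a pure tensor in $\theta_p$ whose component at $v$ lies in this piece.

For $1\leq i\leq p$, let $\varphi_i$ be the Fourier coefficient of $\varphi$ along the unipotent radical of type $(p-i,1,\dots,1)$, with the character that defines the $i$-th derivative. Expanding along successive columns expresses $\varphi(g)$ through the values $\varphi_i(\delta g)$ with $\delta\in\mathcal{P}(F)$. If $g_v=1$, these values vanish for $i<p$ by the choice of $\varphi$.

Suppose $\theta_p$ were not generic. Then $\varphi_p=0$ as well, so $\varphi(g)=0$ whenever $g_v=1$. Since $\GL_p(F)$ is dense in $\GL_p(F_v)$, it follows that $\varphi=0$. This is a contradiction. \qed

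\end{document}
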